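\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs,float,enumitem,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\LRM}{LRM}
\DeclareMathOperator{\SRRM}{SRRM}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\sz}{sz}
\DeclareMathOperator{\wt}{wt}
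\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\bm e}

\title{Sum-rank Reed--Muller codes beyond lower sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neri and Zampella computed the minimum distance of sum-rank Reed--Muller-type codes supported on lower sets, and left other supports open. We treat the standard linearized Reed--Muller codes over $\F_{q^N}/\F_q$ in $m$ variables, with arbitrary Frobenius twists. Let $\rho$ be the length of a shortest vector of the central lattice, in the norm defined by the standard simplex. If $\rho$ divides the degree $c$, we prove that the minimum distance is exactly $N(q-1)^{m-1}(q-1-c/\rho)$ for $c$ up to a constant multiple of $\sqrt q$, and up to a constant multiple of $q$ if $q$ is prime. If $m=2$ and $\rho^2\le N$, the formula holds over every finite field, for every multiple of $\rho$ at which it is positive. For dilates of an arbitrary convex body we determine the distance to first order. As a consequence, some standard codes have larger dimension than all lower-set codes on the same grid with at least the same distance, by a factor exponential in $m$. We also extend the lower-set distance formula to all generalized sum-rank weights, over every finite Abelian extension.
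\end{abstract}

\section{Introduction}

\paragraph{Background and motivation.}
The sum-rank weight of a tuple of matrices is the sum of their ranks. Several classical evaluation codes have counterparts in this metric, built from skew polynomials. One variable leads to the linearized Reed--Solomon codes of Mart\'inez-Pe\~nas \cite{MP18}, and several variables with a single block lead to the rank-metric Reed--Muller codes of \cite{ACLN}.

Berardini and Caruso \cite{BC} use $m$ variables which act on $\F_{q^N}$ through the powers $\e=(e_1,\ldots,e_m)$ of the Frobenius map. Polynomials of degree at most $c$ give their \emph{standard} code $\LRM(\e;c)$, of length $N(q-1)^m$. For $1\le c\le q-2$ they prove \cite[Theorem~3.1]{BC}
\begin{equation}\label{eq:BC}
d_{\min}\bigl(\LRM(\e;c)\bigr)\ge N(q-1)^{m-1}(q-1-c).
\end{equation}

Neri and Zampella \cite{NZ} place these families in one quotient algebra, defined for any finite Abelian extension, whose monomials are indexed by a box with sides $\nu_1,\ldots,\nu_m$. Their distance theorem \cite[Theorems~5.12 and~5.16]{NZ} states that the code supported on a lower set $D$ satisfies
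\begin{equation}\label{eq:NZ}
d_{\min}\bigl(\SRRM(D)\bigr)=\min_{u\in D}\prod_{i=1}^m(\nu_i-u_i).
\end{equation}
This gives the distance of $\LRM(\e;c)$ when the \emph{central lattice} $L=\{u\in\Z^m\mid \e\cdot u\equiv0\bmod N\}$ is rectangular, that is, generated by multiples of the coordinate vectors. That condition is restrictive: for prime $N$, it forces all but one of the $e_i$ to vanish modulo $N$. For other twists the support need not be a lower set in the coordinates of \cite{NZ}, and the distance for such supports is posed as an open problem in \cite[Remark~6.11]{NZ}.

\paragraph{Our contributions.}
Write $u=u^+-u^-$ for the decomposition of a vector into positive and negative parts, and $|u|$ for the sum of its coordinates. Let $p$ be the characteristic of $\F_q$, and put
\[
\|u\|:=\max\{|u^+|,|u^-|\},\qquad \rho:=\min_{0\ne v\in L}\|v\|,\qquad q_*:=\max\{p,\sqrt q\}.
\]
Our main result (Theorem~\ref{thm:main}) provides a constant $\kappa=\kappa(m,N)$ such that, for \emph{every} $\e$ and every $1\le c\le q_*/\kappa$,
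\begin{equation}\label{eq:intro}
d_{\min}\bigl(\LRM(\e;c)\bigr)\ge N(q-1)^{m-1}\Bigl(q-1-\frac c\rho\Bigr),
\qquad\text{with equality if }\rho\mid c.
\end{equation}
Over prime fields this range contains codes of constant rate and constant relative distance. For a class of lattices that we call narrow, \eqref{eq:intro} holds for all $q$ and all $c<\rho(q-1)$. Rectangular lattices are narrow, and so are all planar lattices with $\rho^2\le N$. For $m=2$ and large prime $N$, about $91\%$ of the central lattices are narrow, while only two are rectangular.

Three further results complement the main theorem.
\begin{enumerate}[label=(\arabic*)]
\item For dilates of any convex body, we find the distance to first order, again in a range $c=O(q_*)$. The factor $1/\rho$ is replaced by a Minkowski length (Theorem~\ref{thm:convex}).
\item The hyperbolic codes of \cite{NZ} are optimal among lower-set codes on a given grid. Over large prime fields and at high relative distance, suitable standard codes exceed their dimension by a factor arbitrarily close to $2^m/(m+1)$ (Corollary~\ref{cor:hyperbolic}).
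\item In the full generality of \cite{NZ}, we compute every generalized sum-rank weight of every lower-set code (Theorem~\ref{thm:hierarchy}). The first of these weights is \eqref{eq:NZ}.
\end{enumerate}

Neither the divisibility condition nor the restriction on $q$ can simply be dropped from \eqref{eq:intro}. For $N=3$, $\e=(1,2)$ and $c=1$, the distance depends on the largest order of an elliptic curve with a rational $3$-torsion point, and the inequality fails over $\F_4$ (Proposition~\ref{prop:elliptic}). We do not obtain the exact distance for all supports and degrees, and we do not give a numerical value for $\kappa$.

The proof begins with the reduced norm, as in \cite{BC}. We factor it in the centre and estimate each factor by means of its Newton polytope. Little and Schenck \cite{LS} and Soprunov and Soprunova \cite{SS09} used this strategy for toric surface codes, together with the Hasse--Weil bound. To reach degrees proportional to $q_*$ in any dimension, we adapt the auxiliary polynomials of Stepanov \cite{St} and of St\"ohr and Voloch \cite{SV}; see \cite{Vo} for a related argument on surfaces. The factors of the smallest possible size leave no room for an error term, and they need a separate argument which uses that $\Z^m/L$ is cyclic.

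\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} introduces the codes, the invariant $\rho$ and the reduced norm. Section~\ref{sec:zeros} bounds the number of zeros of an irreducible commutative polynomial. Section~\ref{sec:main} contains the distance theorems, and Section~\ref{sec:hierarchy} the generalized weights. Section~\ref{sec:comparison} compares the resulting parameters with those of \cite{BC,NZ}. We illustrate the definitions with $N=5$ and $\e=(1,2)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and linearized Reed--Muller codes}

Except in Section~\ref{sec:hierarchy}, we let $m\ge2$, $\LL=\F_{q^N}$ and $\varphi(a)=a^q$, and we assume $\gcd(e_1,\ldots,e_m,N)=1$. Thus $\Z^m/L$ is cyclic of order $N$. Let $\mathcal A$ be the ring of finite sums $\sum_{u\in\Z^m}a_uX^u$, $a_u\in\LL$, with
\[
(aX^u)(bX^v)=a\varphi^{\e\cdot u}(b)X^{u+v}.
\]
It is a domain, and the subring $\F_q[L]$ spanned by the $X^v$, $v\in L$, is central.

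Put $\widehat L:=\Hom(L,\F_q^*)$. By \cite[Section~2.1]{BC}, every $\gamma\in\widehat L$ has an extension $\widetilde\gamma\colon\Z^m\to\LL^*$ for which
\[
\varepsilon_\gamma\colon\mathcal A\longrightarrow\End_{\F_q}(\LL),\qquad
aX^u\longmapsto a\widetilde\gamma(u)\varphi^{\e\cdot u},
\]
is a ring homomorphism. The codeword of $F\in\mathcal A$ is $(\varepsilon_\gamma(F))_{\gamma\in\widehat L}$, and its weight is
\[
\srk(F)=N(q-1)^m-Z(F),\qquad\text{where}\quad Z(F):=\sum_{\gamma\in\widehat L}\dim_{\F_q}\ker\varepsilon_\gamma(F).
\]
For a compact set $C\subseteq\R^m$, the code $\LRM(\e;C)$ consists of the codewords of all $F$ with $\Supp(F)\subseteq C$. We write $\Sigma:=\{u\in\R_{\ge0}^m\mid|u|\le1\}$ and $\LRM(\e;c):=\LRM(\e;c\Sigma)$.

\subsection{Sizes and shortest vectors}

\begin{definition}
The \textbf{size} of a nonempty compact set $S\subseteq\R^m$ is
\[
\sz(S):=\max_{u\in S}|u|-\sum_{i=1}^m\min_{u\in S}u_i.
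\]
For a basis $w=(w_1,\ldots,w_m)$ of $L$, the same expression in coordinates relative to $w$ is denoted by $\sz_w(S)$. The sizes of a nonzero Laurent polynomial are those of its support.
\end{definition}

The size of $S$ is the least $r\ge0$ such that a translate of $r\Sigma$ contains $S$. Consequently,
\begin{equation}\label{eq:compare}
\sz_w(S)\le\sz_w(\Sigma)\,\sz(S).
\end{equation}
Both sizes depend only on the convex hull and are additive under Minkowski sums. The Newton polytope of a product is the sum of the Newton polytopes of the factors, so both sizes are additive on products in $\F_q[L]$. Since $\sz(\{0,u\})=\|u\|$, every element of $\F_q[L]$ with at least two terms has size at least $\rho$.

\begin{notation}\label{not:rho}
Fix any $v\in L$ with $\|v\|=\rho$. Write $v=nv_0$ with $n\ge1$ and $v_0$ primitive in $\Z^m$, and put $\rho_0:=\|v_0\|=\rho/n$. By minimality, $v$ is primitive in $L$, and $v_0$ has order $n$ in $\Z^m/L$. Note that $\rho\le N$.
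\end{notation}

\begin{definition}\label{def:narrow}
The lattice $L$ is \textbf{narrow} if it has a basis $w$ with $\|w_1\|=\rho$ such that $\rho\Sigma$ lies in a translate of $\R w_1+\conv(0,w_2,\ldots,w_m)$.
\end{definition}

\begin{lemma}\label{lem:narrow}
If $L$ is rectangular, or if $m=2$ and $\rho^2\le N$, then $L$ is narrow.
\end{lemma}
\begin{proof}
In the rectangular case, take a basis of positive multiples of the coordinate vectors, with the shortest first. Then $\|w_1\|=\rho$ and $\rho\Sigma\subseteq\conv(0,w_1,\ldots,w_m)$.

For $m=2$, complete $w_1=v=(a,b)$ to a basis of $L$. The linear form $\det(v,\cdot)/N$ vanishes at $w_1$ and equals $\pm1$ at $w_2$. It takes the values $0,-b/N,a/N$ at the vertices of $\Sigma$. As $\max\{|a|,|b|,|a+b|\}=\rho$, it maps $\rho\Sigma$ onto an interval of length $\rho^2/N\le1$.
\end{proof}

\begin{example}\label{ex:running}
Let $N=5$ and $\e=(1,2)$. The integer vectors of norm $1$ are $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$, and none lies in $L$. Since $(2,-1)\in L$, we get $\rho=\rho_0=2$. This lattice is narrow but not rectangular.
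\end{example}

\subsection{Reduced norms and orders of vanishing}

A basis $w$ of $L$ identifies $\F_q[L]$ with the Laurent polynomial ring in the variables $Y_i:=X^{w_i}$, and $\widehat L$ with $(\F_q^*)^m$. Up to a monomial, a nonzero $f\in\F_q[L]$ is then a polynomial of total degree $\sz_w(f)$ which no $Y_i$ divides. The order of vanishing $\ord_\gamma(f)$ is independent of $w$. We set
\[
\zeta(f):=\sum_{\gamma\in\widehat L}\ord_\gamma(f),
\]
so that $\zeta(fg)=\zeta(f)+\zeta(g)$. We use the Schwartz--Zippel lemma with multiplicities.

\begin{lemma}[{\cite[Lemma~2.7]{DKSS}}]\label{lem:SZ}
If $g$ is a nonzero polynomial over $\F_q$ in $k$ variables and $S\subseteq\F_q$, then $\sum_{a\in S^k}\ord_a(g)\le\deg(g)\,(\#S)^{k-1}$.
\end{lemma}

For $i\in\Z/N\Z$ choose $r_i\in\Z^m$ with $\e\cdot r_i\equiv i$. The $X^{r_i}$ form a basis of $\mathcal A$ as a left module over the commutative ring $\LL[L]$. The \textbf{reduced norm} $\Nrd(F)$ is the determinant of right multiplication by $F$ on this module. The next lemma is essentially contained in \cite[Section~2.2]{BC}.

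\begin{lemma}\label{lem:Nrd}
Let $0\ne F\in\mathcal A$ be supported in a convex set $C$. Then $\Nrd(F)$ is a nonzero element of $\F_q[L]$ supported in $NC$. It vanishes at $\gamma$ exactly when $\varepsilon_\gamma(F)$ is singular, and $\dim\ker\varepsilon_\gamma(F)\le\ord_\gamma(\Nrd F)$. In particular, $Z(F)\le\zeta(\Nrd F)$.
\end{lemma}
\begin{proof}
The determinant is nonzero because $\mathcal A$ is a domain. For $F=\sum a_uX^u$, the matrix of right multiplication has $(i,j)$ entry
\[
\sum_{\e\cdot u\equiv j-i}\varphi^i(a_u)X^{u+r_i-r_j}.
\]
The shifts $r_i-r_j$ cancel in each term of the determinant, which is therefore supported in $NC$. Once these shifts are omitted, applying $\varphi$ to the coefficients permutes the rows and the columns by the same cycle. Hence the determinant has coefficients in $\F_q$.

At $\gamma$, the matrix specializes to that of right multiplication by $\varepsilon_\gamma(F)$ on $\End_{\F_q}(\LL)$, in the $\LL$-basis $(\varepsilon_\gamma(X^{r_i}))_i$. The image of this map consists of the endomorphisms vanishing on $\ker\varepsilon_\gamma(F)$, so its corank is $k:=\dim\ker\varepsilon_\gamma(F)$. After constant row operations, $k$ rows vanish at $\gamma$, and the determinant has order at least $k$.
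\end{proof}

\section{Zeros of irreducible polynomials}\label{sec:zeros}

We show here that an irreducible polynomial whose degree $\delta$ is large, but small compared with $q_*$, has far fewer than $\delta q^{m-1}$ zeros. All polynomials in this section are commutative.

\begin{notation}\label{not:f}
Let $f\in\F_q[x_1,\ldots,x_m]$ be irreducible of total degree $\delta$, and monic of degree $\delta$ in $x_m$. Write $x'=(x_1,\ldots,x_{m-1})$, $t=(t_1,\ldots,t_{m-1})$ and
\[
f_m:=\partial f/\partial x_m,\qquad U:=\{P\in\F_q^m\mid f(P)=0,\ f_m(P)\ne0\}.
\]
For $P=(P',P_m)\in U$, Hensel's lemma gives a unique $P(t)=(P'+t,\xi_P(t))\in\F_q[[t]]^m$ with $P(0)=P$ and $f(P(t))=0$. We let $v_P(g)$ be the order of the power series $g(P(t))$.
\end{notation}

\begin{lemma}\label{lem:resultant}
If $f$ does not divide $g\in\F_q[x]$, then $v_P(g)\le\delta\deg g$ for every $P\in U$, and
\[
\sum_{P\in U}v_P(g)+\sum_{P\in\F_q^m\setminus U}\ord_P(f)\ord_P(g)\le\delta\deg(g)\,q^{m-2}.
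\]
\end{lemma}
\begin{proof}
The resultant $r(x')$ of $f$ and $g$ with respect to $x_m$ is nonzero, of degree at most $\delta\deg g$. Fix $a\in\F_q^{m-1}$, and choose $b\in\overline\F_q^{\,m-1}$ such that $r(a+\tau b)$ has order $\ord_a(r)$ at $\tau=0$. Put $\tilde f(\tau,y):=f(a+\tau b,y)$, and define $\tilde g$ likewise.

Since $f$ is monic, $r(a+\tau b)$ is the determinant of multiplication by $\tilde g$ on the free $\overline\F_q[\tau]$-module $\overline\F_q[\tau,y]/(\tilde f)$. Its order at $0$ is thus the sum of the intersection numbers of $\tilde f$ and $\tilde g$ at the points $(0,y)$. For $P=(a,y)$, this number is at least $\ord_P(f)\ord_P(g)$. For $P\in U$, it is the order of $g(P(\tau b))$, which is at least $v_P(g)$. Hence the points above $a$ contribute at most $\ord_a(r)\le\deg r$ to the left-hand side. Now sum over $a$ and apply Lemma~\ref{lem:SZ}.
\end{proof}

\begin{lemma}\label{lem:stepanov}
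Assume $U\neq\emptyset$. Let $1\le M<\delta$ and $n:=\binom{M+m}m$. There is a positive integer $s$ with $n^{1/(m-1)}-1\le s\le M\delta$ such that
\[
\#U\le\frac Ms\,\delta q^{m-1}+3ns\,\delta^2q^{m-2}.
\]
If $M\delta<p$, then moreover $s<n$.
\end{lemma}
\begin{proof}
Let $B:=(\F_q[x]/(f))[1/f_m]$, with fraction field $E$. There is a unique $\xi\in B[[t]]$ with $\xi(0)=x_m$ and $f(x'+t,\xi)=0$. Let $z(x)$ be the vector of the $n$ monomials of degree at most $M$, and expand
\[
z(x'+t,\xi)=\sum_{\alpha\in\mathbb N^{m-1}}z_\alpha t^\alpha,\qquad z_\alpha\in B^n.
\]
For $P\in U$ and a second set of variables $t'$, uniqueness in Hensel's lemma gives
\begin{equation}\label{eq:taylor}
z\bigl(P(t+t')\bigr)=\sum_\alpha z_\alpha\bigl(P(t)\bigr)\,t'^{\,\alpha}.
\end{equation}

\emph{Step 1: the entries of $f_m^{2|\alpha|}z_\alpha$ are represented by polynomials of degree at most $M+2\delta|\alpha|$.}
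Write $f(x'+t,x_m+y)=\sum c_{\alpha,j}(x)t^\alpha y^j$, where $\deg c_{\alpha,j}\le\delta-|\alpha|-j$. Define $\omega$ by $\xi(f_m^2t)=x_m+f_m\omega$. Dividing the equation $f(x'+f_m^2t,x_m+f_m\omega)=0$ by $f_m^2$ yields
\[
\omega=-\sum_{2|\alpha|+j\ge2}c_{\alpha,j}\,f_m^{2|\alpha|+j-2}\,t^\alpha\omega^j .
\]
Since $\omega(0)=0$, this determines the coefficients of $\omega$ recursively as polynomials in $x$. Give each $x_i$ weight $1$ and each $t_i$ weight $3-2\delta$. By induction, every monomial of $\omega$ has weight at most $2-\delta$, because
\[
(\delta-|\alpha|-j)+(\delta-1)(2|\alpha|+j-2)+(3-2\delta)|\alpha|+(2-\delta)j=2-\delta.
\]
So the monomials of $x'+f_m^2t$ and $x_m+f_m\omega$ have weight at most $1$, and those of $z(x'+f_m^2t,x_m+f_m\omega)$ have weight at most $M$. The coefficient of $t^\alpha$ in the last vector is $f_m^{2|\alpha|}z_\alpha$, and the claim follows.

\emph{Step 2: the choice of $s$.}
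Let $W_j\subseteq E^n$ be the span of the $z_\alpha$ with $|\alpha|\le j$, and take $P\in U$. The vectors $z_\alpha(P)$ with $|\alpha|\le M\delta$ span $\F_q^n$. Otherwise, by \eqref{eq:taylor} with $t=0$, a nonzero polynomial $g$ of degree at most $M<\delta$ would have $v_P(g)>M\delta$, contradicting Lemma~\ref{lem:resultant}. Hence $W_{M\delta}=E^n$. Let $s$ be minimal with $W_s=E^n$. Then $1\le s\le M\delta$, and counting the $\alpha$ gives $n\le(s+1)^{m-1}$.

Suppose $M\delta<p$. The extension $E/\F_q(x')$ is separable, so the $\partial/\partial x_i$, $i<m$, extend to commuting derivations $\partial_i$ of $E$. Taylor's formula gives $z_\alpha=\partial^\alpha z/\alpha!$ for $|\alpha|\le s<p$. If $W_j=W_{j+1}$ for some $j<s$, then $W_j$ is stable under all $\partial_i$, so $W_j=W_s$, against minimality. The chain $W_0\subset\cdots\subset W_s$ is therefore strict, and $s<n$.

\emph{Step 3: the auxiliary polynomial.}
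Choose a basis $z_{\alpha_1},\ldots,z_{\alpha_n}$ of $E^n$, with all $|\alpha_i|\le s$, which begins with a basis of $W_{s-1}$. Then $|\alpha_n|=s$. Let $y_i\in\F_q[x]^n$ represent $f_m^{2|\alpha_i|}z_{\alpha_i}$ as in Step~1. Define $g\in\F_q[x]^n$ by the identity $g\cdot y=\det(y_1,\ldots,y_{n-1},y)$, and put
\[
W:=g\cdot y_n,\qquad G:=g\cdot z(x_1^q,\ldots,x_m^q).
\]
Then $f\nmid W$, and $g\cdot z_\alpha=0$ in $B$ for $|\alpha|<s$. Since $M+2\delta s\le3\delta s$, we have $\deg W\le3ns\delta$ and $\deg G\le Mq+3ns\delta$.

Let $P\in U$. Raising the coordinates of $P(t)$ to the $q$-th power gives $P(t^q)$, where $t^q=(t_1^q,\ldots,t_{m-1}^q)$. Taking $t'=t^q-t$ in \eqref{eq:taylor}, we obtain
\[
G\bigl(P(t)\bigr)=\sum_{|\alpha|\ge s}(g\cdot z_\alpha)\bigl(P(t)\bigr)\,(t^q-t)^\alpha .
\]
Thus $v_P(G)\ge s$, and the coefficient of $t^{\alpha_n}$ in $G(P(t))$ is $(-1)^sW(P)/f_m(P)^{2s}$.

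If $W$ vanishes on all of $U$, Lemma~\ref{lem:resultant} applied to $W$ gives $\#U\le3ns\delta^2q^{m-2}$. Otherwise $G(P(t))\ne0$ for some $P\in U$, so $f\nmid G$. The same lemma then gives $s\,\#U\le\delta(Mq+3ns\delta)q^{m-2}$. The stated bound holds in both cases.
\end{proof}

\begin{proposition}\label{prop:zeros}
For every $\eta>0$ there is $\kappa_0=\kappa_0(m,\eta)$ such that every irreducible $f\in\F_q[x_1,\ldots,x_m]$ of degree $\delta\le q_*/\kappa_0$ satisfies
\[
\sum_{P\in\F_q^m}\ord_P(f)\le(1+\eta\delta)(q-1)^{m-1}.
\]
\end{proposition}
\begin{proof}
Fix $M\geq1$ such that $n=\binom{M+m}m$ satisfies $M\le\frac\eta4(n^{1/(m-1)}-1)$; this is possible because $n\ge M^m/m!$. We take $\kappa_0$ large in terms of $m$, $\eta$ and $M$. Note that $q\ge\kappa_0\delta$.

As $f$ is not a $p$-th power, the directions in $\F_q^m$ along which its derivative is identically zero form a proper subspace. Its top homogeneous part has at most $\delta q^{m-1}$ zeros. Since $\delta+1<q$, some direction avoids both sets. After a linear change of variables and a rescaling, we are in the setting of Notation~\ref{not:f} with $f_m\ne0$. Lemma~\ref{lem:resultant} with $g=f_m$ gives
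\begin{equation}\label{eq:singular}
\sum_P\ord_P(f)\le\#U+\delta^2q^{m-2}\le\#U+\delta q^{m-1}/\kappa_0 .
\end{equation}
We may assume $U\ne\emptyset$. Then $f$ has a smooth rational zero, so it is absolutely irreducible.

If $\delta\le M$, the Lang--Weil theorem \cite{LW} gives $\#U\le q^{m-1}+Aq^{m-3/2}$, where $A$ depends only on $m$ and $M$. If $\delta>M$, Lemma~\ref{lem:stepanov} gives
\[
\#U\le\Bigl(\frac\eta4+3n\,\frac{s\delta}q\Bigr)\delta q^{m-1}.
\]
When $q_*=\sqrt q$, we have $s\delta/q\le M\delta^2/q\le M/\kappa_0^2$. When $q_*=p$, we have $M\delta<p$, so $s\delta/q\le n/\kappa_0$.

In every case, \eqref{eq:singular} is at most $(1+\eta\delta/2)q^{m-1}$ for large $\kappa_0$. This suffices, because $(1+\eta\delta)/(1+\eta\delta/2)\ge(1+\eta)/(1+\eta/2)>1$ and $q\ge\kappa_0$.
\end{proof}

\section{Minimum distance beyond lower sets}\label{sec:main}

\subsection{Degree bounds for the factors of the reduced norm}

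Our aim is to prove, for every irreducible factor $f\in\F_q[L]$ of a reduced norm, that
\begin{equation}\label{eq:factor}
\zeta(f)\le\frac{\sz(f)}\rho\,(q-1)^{m-1}.
\end{equation}

\begin{lemma}\label{lem:factor-narrow}
If $L$ is narrow, then \eqref{eq:factor} holds for every $q$ and every irreducible $f\in\F_q[L]$.
\end{lemma}
\begin{proof}
Use the variables $Y_i$ attached to the basis of Definition~\ref{def:narrow}. If $f$ is a unit times $Y_1-\xi$ for some $\xi\in\F_q^*$, then $\zeta(f)=(q-1)^{m-1}$ and $\sz(f)=\rho$. Otherwise $f(\xi,Y_2,\ldots,Y_m)\ne0$ for every $\xi\in\F_q^*$. By narrowness, this specialization is a monomial times a polynomial of degree at most $\sz(f)/\rho$. Specializing does not decrease orders of vanishing, so by Lemma~\ref{lem:SZ} each $\xi$ contributes at most $(\sz(f)/\rho)(q-1)^{m-2}$ to $\zeta(f)$.
\end{proof}

For general $L$, Proposition~\ref{prop:zeros} will handle the factors of size greater than $\rho$. We now treat those of size exactly $\rho$.

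\begin{lemma}\label{lem:minimal}
There is $q_0=q_0(m,N)$ such that $\zeta(f)\le(q-1)^{m-1}$ whenever $q\ge q_0$ and $f\in\F_q[L]$ has size $\rho$.
\end{lemma}
\begin{proof}
After multiplication by a monomial, $f=\sum_{i=0}^ka_iX^{u_i}$ with $a_i\ne0$, distinct $u_i\in L$, and $u_0=0$. Let $b$ be the componentwise minimum of the $u_i$. The vectors
\[
\bar u_i:=(\rho-|u_i-b|,\ u_i-b)\in\mathbb N^{m+1}
\]
have coordinate sum $\rho$. For real $\mu_i$ with $\sum\mu_i=0$, the norm $\|\sum\mu_iu_i\|$ is half the $\ell^1$-norm of $\sum\mu_i\bar u_i$. Since $\|u_i-u_j\|\ge\rho$ for $i\ne j$, the $\bar u_i$ have pairwise disjoint supports. Therefore
\begin{equation}\label{eq:disjoint}
\Bigl\|\sum_{i=0}^k\mu_iu_i\Bigr\|=\rho\sum_{\mu_i>0}\mu_i\qquad\text{whenever }\sum_{i=0}^k\mu_i=0.
\end{equation}
In particular, $u_1,\ldots,u_k$ are linearly independent.

Put $l:=\min\{k,3\}$. We claim that $u_1,\ldots,u_l$ extend to a basis of $L$. If not, then $\sum_{i=0}^l\mu_iu_i\in L$ for some real $\mu_i$ with sum $0$ which are not all integers. Their fractional parts $\theta_i$ add up to an integer $s$ with $1\le s\le l$. Replace $\mu_i$ by $\theta_i-1$ for the $s$ largest fractional parts, and by $\theta_i$ for the others. The new coefficients still have sum $0$, and they give a nonzero vector of $L$. The $l+1-s$ smallest $\theta_i$ have mean at most $s/(l+1)$, so by \eqref{eq:disjoint} this vector has norm at most
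\[
\rho\,\frac{s(l+1-s)}{l+1}\le\rho .
\]
Equality must hold throughout, which forces $l=3$, $s=2$ and $\theta_i=1/2$ for all $i$. The vector $\sum\mu_i\bar u_i$ is integral and the supports are disjoint, so $\bar u_0,\ldots,\bar u_3$ have even coordinates. Hence $u_i/2=(u_i-u_0)/2\in\Z^m$ for $0\le i\le3$. The classes of these four vectors in the cyclic group $\Z^m/L$ are killed by $2$, so two of them coincide. Then $L$ contains a vector $(u_i-u_j)/2$ of norm $\rho/2$. This contradiction proves the claim.

We may thus take $Y_i=X^{u_i}$ for $1\le i\le l$. If $k\le3$, then $f$ has degree $1$ in these variables, and Lemma~\ref{lem:SZ} finishes the proof.

Let $k\ge4$. Implied constants now depend only on $m$ and $N$. The index $h$ of $\sum\Z u_i$ in $L\cap\sum\R u_i$ is $O(1)$, since $\|u_i\|\le N$. By the Smith normal form, the homomorphism
\[
\pi\colon\widehat L\longrightarrow(\F_q^*)^k,\qquad\gamma\longmapsto(\gamma(u_1),\ldots,\gamma(u_k)),
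\]
has image of index at most $h$, and fibres of cardinality at most $h(q-1)^{m-k}$.

We count zeros with Gauss sums, following Weil \cite{We}. Let $\psi$ be a nontrivial additive character of $\F_q$. The homomorphism $(\beta,\gamma)\mapsto(\beta\gamma(u_i))_{i=0}^k$ maps $\F_q^*\times\widehat L$ onto a subgroup $H$ of $(\F_q^*)^{k+1}$ of index at most $h$. By orthogonality, the number of distinct zeros of $f$ is
\[
\frac1q\sum_{\gamma\in\widehat L}\sum_{\beta\in\F_q}\psi(\beta f(\gamma))
=\frac{(q-1)^m}q+\frac{(q-1)^{m-k}}q\sum_{\chi}\prod_{i=0}^k\sum_{y\in\F_q^*}\chi_i(y)\psi(a_iy),
\]
where $\chi=(\chi_0,\ldots,\chi_k)$ runs over the characters trivial on $H$. Each Gauss sum has modulus at most $\sqrt q$. The last term thus has modulus at most $hq^{m-(k+1)/2}=O(q^{m-5/2})$.

At a multiple zero $\gamma$, the equations $Y_j\,\partial f/\partial Y_j=0$, $j=1,2,3$, express $\gamma(u_1),\gamma(u_2),\gamma(u_3)$ in terms of $\gamma(u_4),\ldots,\gamma(u_k)$. This leaves at most $q^{k-3}$ values for $\pi(\gamma)$. So there are $O(q^{m-3})$ multiple zeros, and each has order $O(1)$ by \eqref{eq:compare} for a fixed basis of $L$. Altogether,
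\[
\zeta(f)\le(q-1)^{m-1}-\frac{(q-1)^{m-1}}q+O(q^{m-5/2}),
\]
which is at most $(q-1)^{m-1}$ for large $q$.
\end{proof}

\subsection{Standard codes}

We first construct codewords of small weight. They are linearized Reed--Solomon codewords in the single variable $X^{v_0}$, multiplied by a monomial.

\begin{lemma}\label{lem:attain}
Let $0\le c<\rho(q-1)$ be a multiple of $\rho_0$. There is a nonzero $F\in\mathcal A$ supported in $c\Sigma$ with $Z(F)\ge N(c/\rho)(q-1)^{m-1}$.
\end{lemma}
\begin{proof}
With Notation~\ref{not:rho}, write $c=k\rho_0$ and $k=an+b$, where $0\le b<n$ and $0\le a\le q-2$. Put $T:=X^{v_0}$ and $\theta:=\varphi^{\e\cdot v_0}$. Then $\theta$ has order $n$, and its fixed field $\LL^\theta$ has degree $N/n$ over $\F_q$.

By linear algebra, there are $c_0,\ldots,c_b\in\LL$, not all zero, such that $\sum c_i\theta^i$ vanishes at $b$ elements which are linearly independent over $\LL^\theta$. Its kernel has $\F_q$-dimension at least $bN/n$. Choose distinct $\xi_1,\ldots,\xi_a\in\F_q^*\setminus\{1\}$, and set
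\[
Q:=\sum_{i=0}^bc_iT^i,\qquad F:=X^{kv_0^-}\,Q\prod_{j=1}^a(X^v-\xi_j).
\]
The exponents of $F$ have the form $jv_0^++(k-j)v_0^-$ with $0\le j\le k$, so they lie in $c\Sigma$.

If $\gamma(v)=\xi_j$ for some $j$, then $\varepsilon_\gamma(F)=0$. If $\gamma(v)=1$, then $\varepsilon_\gamma(T)=\alpha\theta$ with $(\alpha\theta)^n=1$, so $\alpha$ has norm $1$ over $\LL^\theta$. Hilbert's Theorem~90 gives $\alpha=\theta(\beta)/\beta$, whence $\varepsilon_\gamma(Q)=\beta^{-1}(\sum c_i\theta^i)\beta$. Since $v$ is primitive in $L$, each value of $\gamma(v)$ occurs for $(q-1)^{m-1}$ characters. Therefore
\[
Z(F)\ge\Bigl(aN+\frac{bN}n\Bigr)(q-1)^{m-1}=\frac{Nc}\rho(q-1)^{m-1}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
There is a constant $\kappa=\kappa(m,N)\geq3$ with the following property. Let $1\le c<\rho(q-1)$ be an integer, and assume that
\begin{enumerate}[label=\textup{(\alph*)}]
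\item $L$ is narrow, or
\item $c\le q_*/\kappa$.
\end{enumerate}
Then $\LRM(\e;c)$ has dimension $\binom{m+c}m$, and
\[
d_{\min}\bigl(\LRM(\e;c)\bigr)\ge N(q-1)^{m-1}\Bigl(q-1-\frac c\rho\Bigr).
\]
Equality holds if $\rho_0\mid c$, and in particular if $\rho\mid c$.
\end{theorem}
\begin{proof}
Let $F\ne0$ be supported in $c\Sigma$. Write $\Nrd(F)$ as a unit times a product $f_1\cdots f_r$ of irreducible elements of $\F_q[L]$. By Lemma~\ref{lem:Nrd}, $\sum_j\sz(f_j)\le Nc$. We show that every $f=f_j$ satisfies \eqref{eq:factor}. In case (a), this is Lemma~\ref{lem:factor-narrow}.

For case (b), fix a basis $w$ of $L$, and put
\[
B:=\sz_w(\Sigma),\qquad\eta:=\frac1{B\rho(\rho+1)}.
\]
Choose $\kappa\ge\max\{3,q_0,BN\kappa_0(m,\eta)\}$. There are finitely many lattices of index $N$ in $\Z^m$, so $\kappa$ can be taken to depend only on $m$ and $N$. If $\sz(f)=\rho$, Lemma~\ref{lem:minimal} applies, since $q\ge\kappa$. Otherwise $\sz(f)\ge\rho+1$. By \eqref{eq:compare}, $\sz_w(f)\le B\sz(f)\le BNc\le q_*/\kappa_0$, and Proposition~\ref{prop:zeros} yields
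\[
\frac{\zeta(f)}{(q-1)^{m-1}}\le1+\frac{\sz(f)}{\rho(\rho+1)}
\le\frac{\sz(f)}{\rho+1}+\frac{\sz(f)}{\rho(\rho+1)}=\frac{\sz(f)}\rho .
\]

Adding \eqref{eq:factor} over the factors, we obtain in both cases
\[
Z(F)\le\zeta(\Nrd F)\le\frac{Nc}\rho(q-1)^{m-1}<N(q-1)^m .
\]
Hence evaluation is injective on the polynomials supported in $c\Sigma$, and the dimension and the lower bound follow. Lemma~\ref{lem:attain} gives equality when $\rho_0\mid c$.
\end{proof}

\begin{remark}
The codes are nested. Applying Lemma~\ref{lem:attain} to $\rho_0\lfloor c/\rho_0\rfloor$ shows that, for every $c$ in Theorem~\ref{thm:main}, the distance exceeds the bound by less than $N(q-1)^{m-1}$.

If two of $0,e_1,\ldots,e_m$ are congruent modulo $N$, as always happens for $m\ge N$, then $\rho=1$. Lemma~\ref{lem:attain} then shows that \eqref{eq:BC} is an equality for all $q$. This covers the example $N=2$, $\e=(1,1)$ of \cite[Remark~6.11]{NZ}.
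\end{remark}

\begin{example}[Continuation of Example~\ref{ex:running}]
For $q=7$ and $c=4$, the code has length $180$, dimension $15$ and minimum distance $120$, while \eqref{eq:BC} gives $60$. The polynomial $(X_1^2-X_2)(X_1^2-2X_2)$ has minimum weight: it is zero on $12$ blocks and invertible on the other $24$.
\end{example}

\subsection{Convex supports}

\begin{definition}
Let $C\subseteq\R^m$ be compact and convex, with nonempty interior. We let $\lambda(C)$ be the supremum of $\sum_jt_j$ over all zonotopes $a+\sum_jt_j[0,v_j]\subseteq C$, where $a\in\R^m$, $t_j>0$ and $0\ne v_j\in L$.
\end{definition}

For lattice polytopes, this is the rational Minkowski length of \cite{SS16}, taken with respect to $L$. Additivity of the size gives $\lambda(C)\le\sz(C)/\rho$, and a shortest vector shows that $\lambda(\Sigma)=1/\rho$.

\begin{theorem}\label{thm:convex}
For every $\eta>0$ there is $\kappa_1=\kappa_1(C,N,\eta)$ such that, if $\kappa_1\le c\le q_*/\kappa_1$, then
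\[
\Bigl|\,d_{\min}\bigl(\LRM(\e;cC)\bigr)-N(q-1)^{m-1}\bigl(q-1-\lambda(C)c\bigr)\Bigr|\le\eta\,Nc\,(q-1)^{m-1}.
\]
\end{theorem}
\begin{proof}
Put $\lambda:=\lambda(C)$, fix a basis $w$ of $L$, and let $B:=\sz_w(C)$. Let $F\ne0$ be supported in $cC$, and let $f_1,\ldots,f_r$ be the irreducible factors of $\Nrd(F)$, with repetitions. The sum of their Newton polytopes lies in a translate of $NcC$, and each summand contains a segment with distinct endpoints in $L$. Hence $r\le Nc\lambda$ and $\sum_j\sz_w(f_j)\le NcB$. For large $\kappa_1$, Proposition~\ref{prop:zeros} with parameter $\eta/B$ gives
\[
Z(F)\le Nc(\lambda+\eta)(q-1)^{m-1}<N(q-1)^m .
\]
This proves the lower bound on the distance, and shows that every such $F$ gives a nonzero codeword.

Conversely, choose a zonotope $a+\sum_{j=1}^kt_j[0,v_j]$ in the interior of $C$ with $\sum t_j>\lambda-\eta/2$. Rescaling and merging segments, we may assume that the $v_j$ are primitive in $L$ and pairwise non-parallel. Put $k_j:=\lfloor ct_j\rfloor$. For large $\kappa_1$ we have $k_j\le q-1$, and $u+\sum k_j[0,v_j]\subseteq cC$ for an integer point $u$ nearest to $ca$. Choose $\Xi_j\subseteq\F_q^*$ with $\#\Xi_j=k_j$, and set
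\[
F:=X^u\prod_{j=1}^k\prod_{\xi\in\Xi_j}(X^{v_j}-\xi).
\]
Then $F$ is supported in $cC$, and $\varepsilon_\gamma(F)=0$ on each set $A_j:=\{\gamma\mid\gamma(v_j)\in\Xi_j\}$. We have $\#A_j=k_j(q-1)^{m-1}$. For $i\ne j$, the Smith normal form gives $\#(A_i\cap A_j)=O(c^2(q-1)^{m-2})$, with a constant depending only on the zonotope. By inclusion--exclusion,
\[
Z(F)\ge N(q-1)^{m-1}\Bigl(c\sum_jt_j-k-O(c^2/q)\Bigr)\ge Nc(\lambda-\eta)(q-1)^{m-1}
\]
for large $\kappa_1$.
\end{proof}

\subsection{The role of the hypotheses}

The lattice of $N=3$, $\e=(1,2)$ has $\rho=\rho_0=2$, so $\rho^2>N$. Its code of degree one leads to elliptic curves. The same curves occur for the exceptional triangle of toric codes \cite{SS09}, and in counting field elements with prescribed trace and norm \cite{Mo}.

\begin{proposition}\label{prop:elliptic}
Let $N=3$ and $\e=(1,2)$. For every prime $q\ge5$,
\[
d_{\min}\bigl(\LRM(\e;1)\bigr)=3(q-1)^2+3-3\Bigl\lfloor\frac{q+1+2\sqrt q}3\Bigr\rfloor .
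\]
For $q=4$ the distance is at most $21$, whereas the expression in Theorem~\ref{thm:main} equals $22.5$.
\end{proposition}
\begin{proof}
We have $\F_q[L]=\F_q[x^{\pm1},y^{\pm1}]$ with $x=X_1X_2$ and $y=X_1^3$. Left multiplication by $X_1$ preserves weights and turns the polynomials of degree at most one into the elements $F=b_0x+b_1X_1+b_2X_1^2$, $b_i\in\LL$. Let $\Nm$ and $\Tr$ be the norm and trace of $\LL/\F_q$. Expanding the determinant in the basis $1,X_1,X_1^2$ gives
\[
\Nrd(F)=\Nm(b_0)x^3+\Nm(b_1)y+\Nm(b_2)y^2-\Tr(\beta)xy,\qquad\beta:=b_0\varphi(b_1)\varphi^2(b_2).
\]
If $F\neq0$ and $\beta=0$, this is a monomial or a binomial with primitive exponent difference, so $Z(F)\le q-1$. If $\beta\ne0$, rescaling $x$ and $y$ turns $\Nrd(F)=0$ into the Weierstrass cubic
\[
E_{a,b}\colon\ y^2+axy+by=x^3,\qquad a=\Tr(\beta),\quad b=\Nm(\beta),
\]
of discriminant $b^3(a^3-27b)$. Exactly three of its projective points lie outside the torus, and they are smooth and rational. A singular $E_{a,b}$ has one double point and at most $q+1$ smooth rational points, so $Z(F)\le q$. For a smooth $E_{a,b}$, Lemma~\ref{lem:Nrd} gives $Z(F)=\#E_{a,b}(\F_q)-3$.

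Every pair with $b(a^3-27b)\ne0$ comes from some $\beta$. Indeed, the equations $\Tr(\beta)=a$ and $\Nm(\beta)=b$ define a plane cubic over $\F_q$. Over $\LL$ they become $\beta_1+\beta_2+\beta_3=a$ and $\beta_1\beta_2\beta_3=b$. This cubic has three distinct points at infinity, and an affine singular point would force $\beta_1=\beta_2=\beta_3$ and $a^3=27b$. So it is smooth, and it has a rational point by the Hasse--Weil bound. That point is affine, because the norm vanishes only at $0$.

The smooth $E_{a,b}$ are exactly the elliptic curves with a rational point of order $3$ \cite[Chapter~4]{Hu}. For prime $q$, the orders of elliptic curves over $\F_q$ are exactly the integers in $[q+1-2\sqrt q,\,q+1+2\sqrt q]$ \cite{De}. For $q\ge5$, the largest multiple of $3$ in this interval is at least $q+3$, and the formula follows. Finally, $E_{0,1}$ has $9$ points over $\F_4$, which gives a codeword of weight $27-6=21$.
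\end{proof}

\section{Generalized weights of lower-set codes}\label{sec:hierarchy}

\begin{notation}
We now work in the setting of \cite{NZ}. Let $\LL/\K$ be a Galois extension of degree $N$ with group $\langle\sigma_1\rangle\times\cdots\times\langle\sigma_m\rangle$, where $\sigma_i$ has order $n_i$. Let $\mathbb E_i$ be the field fixed by all $\sigma_h$ with $h\ne i$. Choose distinct $\lambda_{i,1},\ldots,\lambda_{i,t_i}\in\Nm_{\mathbb E_i/\K}(\mathbb E_i^*)$, and put
\[
H_i:=\prod_{j=1}^{t_i}(x_i^{n_i}-\lambda_{i,j}),\qquad
\mathcal R:=\frac{\LL[x_1,\ldots,x_m;\sigma_1,\ldots,\sigma_m]}{(H_1,\ldots,H_m)} .
\]
Set $\nu_i:=n_it_i$, $t:=\prod t_i$ and $\Delta(\bm\nu):=\prod_i\{0,\ldots,\nu_i-1\}$, ordered componentwise. By \cite[Remark~3.3 and Theorem~3.6]{NZ}, the $x^u$ with $u\in\Delta(\bm\nu)$ form a basis of $\mathcal R$, and evaluation is an $\LL$-linear ring isomorphism $(\Phi_j)_j\colon\mathcal R\to\End_\K(\LL)^t$. For a lower set $D\subseteq\Delta(\bm\nu)$, the code $\SRRM(D)$ is the span of the $x^u$, $u\in D$. For $U\subseteq\Delta(\bm\nu)$ we write
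\[
\nabla(U):=\{w\in\Delta(\bm\nu)\mid w\ge u\text{ for some }u\in U\}.
\]
\end{notation}

The support weight of an $\LL$-subspace $V\subseteq\mathcal R$ is
\[
\wt(V):=\sum_{j=1}^t\Bigl(N-\dim_\K\bigcap_{F\in V}\ker\Phi_j(F)\Bigr).
\]
The $r$-th \textbf{generalized sum-rank weight} $d_r$ of a code is the least support weight of an $r$-dimensional subcode \cite{MP19}; thus $d_1=d_{\min}$. In the Hamming metric, the formula below is the generalized footprint bound, which is known to be sharp for Cartesian and hyperbolic codes \cite{BD,CGL}. We combine that argument with the right divisors used in \cite{NZ}, which now have to be chosen in chains.

\begin{theorem}\label{thm:hierarchy}
For every lower set $D\subseteq\Delta(\bm\nu)$ and every $1\le r\le\#D$,
\[
d_r\bigl(\SRRM(D)\bigr)=\min\{\#\nabla(U)\mid U\subseteq D,\ \#U=r\}.
\]
\end{theorem}
\begin{proof}
The left ideal of $\End_\K(\LL)$ generated by a set of maps consists of all maps vanishing on their common kernel. Its $\LL$-dimension is the codimension of that kernel. Hence $\wt(V)=\dim_\LL\mathcal RV$.

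Let $V\subseteq\SRRM(D)$ have dimension $r$, and fix a monomial order refining the degree. The leading exponents of the nonzero elements of $V$ form a set $U\subseteq D$ of cardinality $r$. Suppose that $F\in V$ has leading exponent $u$, and that $u\le w\in\Delta(\bm\nu)$. Reduction modulo the $H_i$ replaces a monomial by terms of smaller degree, so the reduced form of $x^{w-u}F$ has leading exponent $w$. Therefore $\dim_\LL\mathcal RV\ge\#\nabla(U)$.

For the converse, the one-variable case of the isomorphism above gives
\[
\mathcal R_i:=\mathbb E_i[x_i;\sigma_i]/(H_i)\cong\End_\K(\mathbb E_i)^{t_i}.
\]
Enlarging the prescribed kernels one dimension at a time, we obtain left ideals $\mathcal R_i=I_{i,0}\supset\cdots\supset I_{i,\nu_i}=0$ with $\dim_{\mathbb E_i}I_{i,k}=\nu_i-k$. By right division, the preimage of $I_{i,k}$ in $\mathbb E_i[x_i;\sigma_i]$ is generated by a monic polynomial $P_{i,k}$ of degree $k$. The $P_{i,l}$ with $k\le l<\nu_i$ lie in $I_{i,k}$ and have distinct degrees, so they form an $\mathbb E_i$-basis of it.

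Put $P_u:=\prod_iP_{i,u_i}$. It has leading exponent $u$, and all its exponents are at most $u$. Given $U\subseteq D$ of cardinality $r$, the $P_u$ with $u\in U$ therefore span an $r$-dimensional subcode $V$. Elements of $\mathbb E_i[x_i;\sigma_i]$ and $\mathbb E_h[x_h;\sigma_h]$ commute for $i\ne h$. Hence, for every $a\in\mathbb N^m$, the element
\[
x^aP_u=\prod_{i=1}^mx_i^{a_i}P_{i,u_i}
\]
is an $\LL$-linear combination in $\mathcal R$ of the $P_w$ with $u\le w\in\Delta(\bm\nu)$. It follows that $\dim_\LL\mathcal RV\le\#\nabla(U)$.
\end{proof}

\begin{corollary}
Let $\nu_1\le\cdots\le\nu_m$ and $D=\{u\in\Delta(\bm\nu)\mid|u|\le c\}$. If $a$ is the $r$-th element of $D$ in descending lexicographic order, then
\[
d_r\bigl(\SRRM(D)\bigr)=\prod_{i=1}^m\nu_i-\sum_{i=1}^ma_i\prod_{j>i}\nu_j .
\]
\end{corollary}
\begin{proof}
By \cite[Theorem~3.9 and Lemma~4.2]{BD}, the first $r$ elements of $D$ in this order minimize $\#\nabla(U)$, and the minimum is the stated number.
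\end{proof}

\section{Comparison with previous constructions}\label{sec:comparison}

\subsection{Standard codes in two variables}

Table~\ref{tab:values} lists codes whose lattices are narrow but not rectangular, so that the formula of \cite[Corollary~6.7]{NZ} does not apply.

\begin{table}[H]
\centering
\begin{tabular}{@{}cccccccc@{}}
\toprule
$q$&$N$&$\e$&$\rho$&length&$c=\rho$&$c=2\rho$&$c=3\rho$\\
\midrule
$7$&$5$&$(1,2)$&$2$&$180$&$150\ (120)$&$120\ (60)$&$90$ (none)\\
$11$&$11$&$(1,3)$&$3$&$1100$&$990\ (770)$&$880\ (440)$&$770\ (110)$\\
$16$&$17$&$(1,4)$&$4$&$3825$&$3570\ (2805)$&$3315\ (1785)$&$3060\ (765)$\\
\bottomrule
\end{tabular}
\caption{Exact distances from Theorem~\ref{thm:main}, with the bound \eqref{eq:BC} in parentheses.}
\label{tab:values}
\end{table}

\begin{remark}
Let $m=2$ and let $N$ be prime. There are $N+1$ central lattices, two of which are rectangular. Each primitive vector of $\Z^2$ lies in exactly one of them. Two independent vectors of norm less than $\sqrt N$ cannot lie in the same one, since $|\det(u,v)|\le\|u\|\,\|v\|<N$. The ball of radius $\sqrt N$ has area $3N$, so it contains $(9/\pi^2+o(1))N$ pairs $\pm v$ of primitive vectors. By Lemma~\ref{lem:narrow}, Theorem~\ref{thm:main} applies over every finite field to a proportion at least $9/\pi^2-o(1)$ of the lattices, where $9/\pi^2\approx0.91$.
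\end{remark}

\subsection{Hyperbolic supports}

The lower-set codes of \cite{NZ} in $m$ variables with the same ambient space as $\LRM(\e;c)$ have $\nu_i=n_i(q-1)$, where $\prod n_i=N$. They include the hyperbolic codes of \cite[Corollary~6.10]{NZ} and the almost-commutative lattice-simplex codes of \cite{BC}. Let $k_{\mathrm{low}}(d)$ be the largest dimension of such a code with minimum distance at least $d$.

\begin{corollary}\label{cor:hyperbolic}
Fix $0<\tau\le1/(\kappa\rho)$. Let $q$ tend to infinity through the primes, and put $\mathcal C_q:=\LRM(\e;\rho\lfloor\tau(q-1)\rfloor)$. The relative distance of $\mathcal C_q$ tends to $1-\tau$, and
\[
\liminf_{q\to\infty}\frac{\dim\mathcal C_q}{k_{\mathrm{low}}(d_{\min}(\mathcal C_q))}\ge\frac{\rho^m}N\Bigl(\frac{\tau}{-\log(1-\tau)}\Bigr)^m .
\]
For $N=m+1$ and $\e=(1,2,\ldots,m)$, the right-hand side tends to $2^m/(m+1)>1$ as $\tau\to0$.
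\end{corollary}
\begin{proof}
Here $q_*=q$, so Theorem~\ref{thm:main}(b) applies. It gives relative distance $1-\lfloor\tau(q-1)\rfloor/(q-1)\ge1-\tau$, and dimension $(1+o(1))(\rho\tau q)^m/m!$.

Let $D$ be a lower set whose code has relative distance at least $1-\tau$. By \eqref{eq:NZ}, every $u\in D$ satisfies $\prod(1-u_i/\nu_i)\ge1-\tau$, and so $\sum u_i/\nu_i\le-\log(1-\tau)$. The disjoint cubes $u+[0,1)^m$, $u\in D$, therefore lie in the simplex defined by $y\ge0$ and $\sum y_i/\nu_i\le-\log(1-\tau)+m/(q-1)$. Comparing volumes gives
\[
\#D\le\frac{N(q-1)^m}{m!}\Bigl(-\log(1-\tau)+\frac m{q-1}\Bigr)^m ,
\]
and the inequality follows. For the stated twist, $0,e_1,\ldots,e_m$ are distinct modulo $N$, so $\rho\ge2$. Since $(2,-1,0,\ldots,0)\in L$, we have $\rho=2$.
\end{proof}

\end{document}
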